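# Doubly heavy baryons: lifetimes from meson matrix elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime splittings of doubly heavy baryons depend on four-quark matrix elements that have so far been taken from quark models. We derive them from QCD in the heavy-quark limit. They are fixed linear combinations of the four bag parameters of heavy mesons, and the relation receives no correction of order $\alpha_s$. For identical heavy quarks we also reduce the complete $1/m$ correction to meson matrix elements. It contains a term linear in the diquark radius. The results are applied to the $\Xi_{bb}$ and $\Xi_{cc}$ doublets.

## 1 Introduction

All three weakly decaying doubly charmed baryons have now been observed [1], and $\tau(\Xi_{cc}^{++})=0.256\pm0.027$ ps is measured [2]. In the operator product expansion (OPE), their widths differ mainly through Pauli interference and $W$ exchange between a heavy quark and the light quark.

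These effects were first estimated in [3]. Onishchenko [4] constrained the quark masses with the $B_d$ and $B_c$ lifetimes. His largest remaining error, 30% of the width, came from the light quark–diquark wave function at the origin.

The short-distance coefficients have since been improved considerably [5–8], but the four-quark matrix elements still come from quark models. The constituent model of [5] carries an assigned error of 30%. In the bag model [7], the main $\Xi_{bb}$ matrix element changes by a factor of 1.9 between the two radii considered. Both models impose a valence relation between the two colour structures at a chosen scale. For mesons, the corresponding quantities are calculated with QCD sum rules [9] and on the lattice [10].

In this work we show that the baryon matrix elements follow from the meson ones. We use the diquark–antiquark symmetry of Savage and Wise [11] and its effective-theory formulation [12]. The closest earlier results are the following:

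- The hyperfine relation of [11] appears in [5] as a limit of the model wave function.
- Heavy-flavour symmetry was used in [13] to connect the $cc$ and $bb$ splittings to each other.
- Finite-size couplings of light quarks to the diquark were studied for masses in [14].
- Writing the operators as heavy times light currents is familiar from [15].

To our knowledge, the relation to bag parameters, its one-loop matching and its $1/m$ correction are new.

Section 2 fixes the notation. Section 3 derives the leading-power result, Eq. (11), and Section 4 the $1/m$ correction. Section 5 gives numerical estimates and their limitations, and Section 6 concludes.

## 2 The OPE for spectator effects

Let $m$ be the heavy-quark mass and $\langle O\rangle=\langle H|O|H\rangle/2M_H$. The dimension-six operators of heavy-quark effective theory (HQET) are

$$O_1=\bar h\gamma_\mu(1-\gamma_5)q\;\bar q\gamma^\mu(1-\gamma_5)h,\qquad O_2=\bar h(1-\gamma_5)q\;\bar q(1+\gamma_5)h,\tag{1}$$

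together with their octet partners $O_i^{(8)}$. The colour-crossed operators are $\tilde O_i=\frac13O_i+2O_i^{(8)}$.

We always take the flavour non-singlet combination, valence minus non-valence flavour. Eye contractions cancel in it. In the isospin limit it determines the width difference within a doublet, where two-quark operators also cancel.

The Wilson coefficients arise at momenta of order $m$ and are the same for mesons and baryons. At tree level, $W$ exchange and destructive interference give [16]

$$\begin{aligned}
\mathcal T_{\rm ex}&=\frac{G_F^2|\lambda|^2}{2\pi}(1-z)^2\,p_+^2\left[2c_1c_2O_1+(c_1^2+c_2^2)\tilde O_1\right],\\
\mathcal T_{\rm int}&=-\frac{G_F^2|\lambda|^2}{6\pi}(1-z)^2\left[(2c_1c_2+3c_2^2)O_{\rm int}+c_1^2\tilde O_{\rm int}\right],\\
O_{\rm int}&=(1+z/2)\,p_-^2O_1-(1+2z)\,m^2O_2 .
\end{aligned}\tag{2}$$

Here $\lambda$ is the CKM factor and $c_1$ is the colour-singlet weak coefficient. The momenta are $p_+=p_Q+k$ and $p_-=p_Q-k'$, where $k$ and $k'$ belong to the incoming and outgoing light quark. Also $z=m_f^2/p_\pm^2$, with $m_f$ the mass of the heavier final quark. Written with QCD fields, (2) includes dimension seven. Constructive interference follows from $c_1\leftrightarrow c_2$.

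Let $\psi$ be the heavy Pauli spinor and $\chi$ the left-handed light field. Define $[A\otimes A']=2(\psi^\dagger A\psi)(\chi^\dagger A'\chi)$, and put

$$y=\boldsymbol\sigma_Q\cdot\boldsymbol\sigma_q,\qquad P=\tfrac13+2\,T_Q\cdot T_q .$$

The matrix $P$ exchanges the two colours. The Fierz identities read

$$\tilde O_1=[1-y],\quad \tilde O_2=-\tfrac12[1+y],\quad O_1=[P(1-y)],\quad O_2=-\tfrac12[P(1+y)].\tag{3}$$

They hold for the renormalized operators at one loop in the standard scheme [9,17]. Only gluon exchange between the two light legs changes the Dirac structure. In the form (3), its Dirac algebra gives the factor $(d-2)^2=4+4(d-4)+\dots$. The standard evanescent operators prescribe the same factor for the form (1).

The bag parameters of the pseudoscalar meson are defined by

$$\langle O_i\rangle=6wB_i,\qquad \langle O_i^{(8)}\rangle=6w\,\epsilon_i,\qquad w=F^2/12,\tag{4}$$

where $F$ is the HQET decay constant, the static limit of $f_P\sqrt{M_P}$.

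## 3 Matrix elements at leading power

We work in the limit $m\gg1/r\sim m\alpha_s\gg\Delta E\sim m\alpha_s^2\gg\Lambda_{\rm QCD}$. Here $r$ is the size of the diquark and $\Delta E$ its level spacing.

At lowest order in the multipole expansion, the $S$-wave diquark is a static colour-antitriplet source with generators $t^a=T_1^a+T_2^a$ [11,12]. A heavy antiquark is the same source. The light degrees of freedom are therefore in the same state in both hadrons. We denote their spin by $\boldsymbol\sigma_l/2$.

### 3.1 Mesons

For an antitriplet source of spin $\mathbf S$ define four densities,

$$N_a=\langle[\Pi_a]\rangle,\qquad X_a=\langle[\Pi_a\,2\mathbf S\cdot\boldsymbol\sigma_q]\rangle,\qquad a=1,8,\tag{5}$$

where $\Pi_1$ and $\Pi_8$ project the source and the quark on a colour singlet and octet. In the static limit $N_a$ does not depend on spin. By the Wigner–Eckart theorem, $X_a$ is a universal constant times $\mathbf S\cdot\boldsymbol\sigma_l$.

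To evaluate (3) in a $\bar Qq$ meson, we change the sign of the heavy density, keep that of the heavy spin, and transpose the heavy colour indices. The transposition sends $P\to3\Pi_1$, and the colour matrix $\frac12(1-P/3)$ of $O_i^{(8)}$ to $\frac12\Pi_8$. Hence

$$\langle O_1\rangle=-3(N_1+X_1),\qquad \langle O_2\rangle=\tfrac32(N_1-X_1),$$

and $\langle O_i^{(8)}\rangle$ follow with $N_8/6$ and $X_8/6$ in place of $N_1$ and $X_1$. Comparison with (4) gives, for the pseudoscalar,

$$\begin{aligned}N_1&=w(2B_2-B_1),& X_1&=-w(B_1+2B_2),\\ N_8&=6w(2\epsilon_2-\epsilon_1),& X_8&=-6w(\epsilon_1+2\epsilon_2).\end{aligned}\tag{6}$$

### 3.2 Matching onto the diquark

Let the operator act on heavy quark 1, and put $\mathbf r=\mathbf x_1-\mathbf x_2$. Within the antitriplet $T_1^a\to t^a/2$. Since $t\cdot T_q=-\frac43\Pi_1+\frac16\Pi_8$, the tree-level matching is

$$1\to\Pi_1+\Pi_8,\qquad P\to-\Pi_1+\tfrac12\Pi_8 .\tag{7}$$

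The tree-level term linear in $\mathbf r$ vanishes in an $S$ wave.

At one loop we need the contribution of momenta of order $1/r$, for which the heavy quarks are static. We use dimensional regularization and expand in the light-quark momenta. There are three classes of graphs.

1. Graphs that do not connect heavy quark 2 to another line are scaleless. Their counterterms are those of HQET.
2. A gluon may connect the two heavy lines.
3. A gluon may connect heavy quark 2 to a light leg.

Line 2 does not pass through the operator and carries a single gluon vertex. Its colour matrix is thus the same at all times, and the integral over the vertex time sets the gluon energy to zero. In any covariant gauge, only the static Coulomb field of quark 2 remains. Class 2 is then an iteration of the potential and is already contained in the diquark wave function.

In class 3 the light quark scatters once in the potential $\alpha_sc/|\mathbf x-\mathbf x_2|$, with $c=T_2\cdot T_q$. For an incoming massless spinor with $\boldsymbol\sigma\cdot\mathbf k\,\chi=-E\chi$, the correction at $\mathbf x_1$ is

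$$\delta\chi=-4\pi\alpha_sc\int\!\frac{d^3l}{(2\pi)^3}\,e^{i\mathbf l\cdot\mathbf r}\,\frac{2E-\boldsymbol\sigma\cdot\mathbf l}{\mathbf l^2(\mathbf l^2+2\mathbf k\cdot\mathbf l)}\;\chi\,e^{i\mathbf k\cdot\mathbf x_1}.\tag{8}$$

We expand to first order in $k$ and use the Fourier transforms

$$\frac1{l^4}\to-\frac r{8\pi},\qquad \frac{l^i}{l^4}\to\frac{i\hat r^i}{8\pi},\qquad \frac{l^il^j}{l^6}\to-\frac{r(\delta^{ij}+\hat r^i\hat r^j)}{32\pi}.$$

This gives

$$\delta\chi=\alpha_sc\left[\frac i2\,\boldsymbol\sigma\cdot\hat{\mathbf r}+\frac34Er+\frac r4(\boldsymbol\sigma\cdot\hat{\mathbf r})(\mathbf k\cdot\hat{\mathbf r})\right]\chi\,e^{i\mathbf k\cdot\mathbf x_1}.\tag{9}$$

The outgoing leg gives the conjugate expression. Only the first term of (9) is of leading power. It is finite, independent of the light-quark mass, and odd in $\hat{\mathbf r}$, so its $S$-wave average is zero. **The matching (7) therefore has no correction of order $\alpha_s$.**

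It remains to consider transitions to other diquark levels, including colour sextets. They require a chromoelectric dipole vertex or a chromomagnetic vertex.

- The dipole admixture has amplitude $r\Lambda_{\rm QCD}^2/\Delta E$ and odd orbital parity. It must be multiplied by a second odd factor: another dipole, $r\Lambda_{\rm QCD}$, the heavy-quark velocity, or the first term of (9). Each product is at most of order $(r\Lambda_{\rm QCD})^2$.
- The magnetic admixture is of order $\Lambda_{\rm QCD}^2/(m\Delta E)\sim(r\Lambda_{\rm QCD})^2$.
- Loops at the scale $\Delta E$ start at $\alpha_s(r\Delta E)^2\sim\alpha_s^3$.

None of these contributes at order $\alpha_s$ or $\Lambda_{\rm QCD}/m$.

### 3.3 Result

Define

$$U_i=B_i+6\epsilon_i,\qquad R_i=B_i-3\epsilon_i,\qquad \kappa=\langle\boldsymbol\sigma_Q\cdot\boldsymbol\sigma_l\rangle .$$

The pseudoscalar has $\kappa=-3$, so the spin densities in (6) are rescaled by $-\kappa/3$. Combining (3), (6) and (7), each heavy quark of a $cc$, $bc$ or $bb$ baryon contributes

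$$\begin{aligned}\langle\tilde O_1\rangle&=w\left[2U_2-U_1-\tfrac\kappa3(U_1+2U_2)\right],\\ \langle\tilde O_2\rangle&=-\tfrac w2\left[2U_2-U_1+\tfrac\kappa3(U_1+2U_2)\right].\end{aligned}\tag{10}$$

The $\langle O_i\rangle$ follow from $U\to-R$. For a spin-½ $bc$ baryon in the state $\cos\theta\,|S=0\rangle+\sin\theta\,|S=1\rangle$, one has $\kappa_{b,c}=-2\sin^2\theta\pm\sqrt3\sin2\theta$, with the sign set by the phase convention.

For identical heavy quarks and total spin ½, $\kappa=-2$. Summing over both quarks gives

$$\boxed{\begin{aligned}\langle\tilde O_1\rangle&=\tfrac w3(20U_2-2U_1),&\quad\langle O_1\rangle&=-\tfrac w3(20R_2-2R_1),\\ \langle\tilde O_2\rangle&=\tfrac w3(5U_1-2U_2),&\langle O_2\rangle&=-\tfrac w3(5R_1-2R_2),\end{aligned}}\tag{11}$$

up to corrections of order $\alpha_s^2$ and $\Lambda_{\rm QCD}/m$. Neither factorization nor a valence approximation has been used.

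There are two checks. First, for $B_i=1$ and $\epsilon_i=0$ we recover the constituent-model values $\langle O_1\rangle=-6|\Psi(0)|^2$ and $\langle O_2\rangle=-|\Psi(0)|^2$ of [5], with $|\Psi(0)|^2=w$.

Second, under one-loop evolution [16] the $\tilde O_i$ are invariant, while $O_i-\tilde O_i/3$ scale as $\alpha_s^{-9/(2\beta_0)}$. In both mesons and baryons, these combinations involve only $wU_i$ and $w(B_i-\frac34\epsilon_i)$, respectively. Thus (11) commutes with the evolution.

The valence relation $\langle\tilde O_1\rangle=-\langle O_1\rangle$ assumed in the models is replaced by

$$-\frac{\langle\tilde O_1\rangle}{\langle O_1\rangle}=1+\frac{9\,(10\epsilon_2-\epsilon_1)}{10R_2-R_1}.\tag{12}$$

## 4 Corrections of order $1/m$

We now take identical heavy quarks and a massless light quark, and work to lowest order in $\alpha_s$ at this power. The correction has three sources: the diquark Lagrangian, the dimension-seven operators of the OPE, and the terms of order $\alpha_sr\sim1/m$ in (9).

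### 4.1 Recoil and chromomagnetic interaction

An antitriplet source of mass $m_S$ has the Lagrangian terms $\mathbf D^2/2m_S+g\,\mathbf S\cdot\mathbf B^at^a/m_S$. This holds both for an antiquark and, with $m_S=2m$, for the diquark [12].

The kinetic term does not involve the source spin. The magnetic term adds $S^iM^i$ to $N_a$, and $S^iS^jM^{ij}+{\rm h.c.}$ to $X_a$. The operators $M$ act on the light doublet and do not depend on $S$. Rotational invariance requires $M^i\propto\sigma_l^i$, and makes $M^{ij}$ a combination of $\delta^{ij}$ and $\varepsilon^{ijk}\sigma_l^k$.

Since $\varepsilon^{ijk}S^iS^j=iS^k$, the densities have the form

$$N_a=n_0+\frac{n_1+n_2\,\mathbf S\cdot\boldsymbol\sigma_l}{m_S},\qquad X_a=\Big(x_0+\frac{x_1}{m_S}\Big)\mathbf S\cdot\boldsymbol\sigma_l+\frac{x_2\,S(S+1)}{m_S},$$

with constants independent of $S$. The pair $(\mathbf S\cdot\boldsymbol\sigma_l,\,S(S+1))$ equals $(-\frac32,\frac34)$ for the pseudoscalar, $(\frac12,\frac34)$ for the vector meson, and $(-2,2)$ for the baryon. Eliminating the constants gives

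$$N_a=\tfrac54N_a^P-\tfrac14N_a^V,\qquad X_a=\tfrac53X_a^P+X_a^V,\tag{13}$$

where the mesons have heavy-quark mass $2m$. The sum over both heavy quarks replaces $[\Pi_a]$ by $2N_a$ and $[\Pi_ay]$ by $X_a$.

### 4.2 Dimension-seven operators

Derivatives acting on the light field are unchanged by the matching. A time derivative on the heavy field is of order $m\alpha_s^2$ and belongs to the neglected $\alpha_s^2$ terms.

Let $\mathbf p,\mathbf p'$ be the incoming and outgoing heavy-quark momenta, and $\mathbf P,\mathbf P'$ those of the diquark. Integration by parts gives $\mathbf p-\mathbf p'=\mathbf k'-\mathbf k$. In $\mathbf p+\mathbf p'$ the relative momentum drops out, because the diquark wave function is real. Hence

$$\mathbf p\to\tfrac14(\mathbf P+\mathbf P')+\tfrac12(\mathbf k'-\mathbf k).\tag{14}$$

With (7) and $\boldsymbol\sigma_Q\to\mathbf S$, each dimension-seven operator becomes a local operator of the point source, at most linear in $\mathbf S$. Its spin-independent part has the same matrix element as in the pseudoscalar meson. The part linear in $\mathbf S$ is multiplied by $(-2)/(-\frac32)=\frac43$.

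### 4.3 Size of the diquark

We put $\mathbf x_1=\mathbf r/2$ in (9). The product of the plane-wave factor with the first term cancels the third term. To the required order,

$$\chi(\mathbf x_1)=\left\{1+\tfrac i2\,\mathbf k\cdot\mathbf r+\alpha_sc\left[\tfrac i2\,\boldsymbol\sigma\cdot\hat{\mathbf r}+\tfrac34Er\right]\right\}\chi .$$

Inserting this in both legs of an operator $[A]$ and averaging over the $S$ wave, we find

$$\delta[A]=\alpha_s\langle r\rangle\left[\tfrac34\,A\,c\,E+\tfrac1{12}\,A\,c\,\boldsymbol\sigma_q\cdot\mathbf k'\right]+{\rm h.c.}\tag{15}$$

Here $E$ stands for $iD_0$ on the incoming light field, and $\mathbf k'$ for $-i\mathbf D$ on the outgoing one. Gauge invariance fixes this covariant form, since field strengths first occur at dimension eight.

The colour projections follow from $c=\frac12P_{2q}-\frac16$, where $P_{2q}$ exchanges the colours of quark 2 and the light quark. The three-cycle $PP_{2q}$ has expectation value $1$ in the singlet and $-\frac12$ in the octet. Therefore

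$$c\to-\tfrac23\Pi_1+\tfrac1{12}\Pi_8,\qquad Pc\to\tfrac23\Pi_1-\tfrac13\Pi_8 .\tag{16}$$

The diquark has reduced mass $m/2$ and potential $-2\alpha_s/3r$. Its Bohr radius is $3/(m\alpha_s)$, so

$$\alpha_s\langle r\rangle=\frac9{2m}.\tag{17}$$

The coupling cancels, and (15) is of the same order as the other $1/m$ terms. It is again a local operator at most linear in $\mathbf S$.

Equations (13)–(17) express the whole first power correction through meson matrix elements. What is left out is of relative order $\alpha_s^2$, $\alpha_s\Lambda_{\rm QCD}/m$ and $(r\Lambda_{\rm QCD})^2$.

### 4.4 Evaluation by vacuum insertion

The meson matrix elements needed at order $1/m$ are not known beyond vacuum insertion. We adopt this approximation for them, as is done for meson lifetimes [18,19], and set $z=0$. It is not used in (10)–(17).

Vacuum insertion keeps only the colour singlet. With $\bar\Lambda$ the energy of the light degrees of freedom, the equations of motion give

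$$E\to\bar\Lambda,\qquad k^j\to-\tfrac13\bar\Lambda\,\sigma_q^j,\qquad \mathbf P\to-\mathbf k .$$

The matrix replacing $k^j$ stands to the right of $A$, and the one replacing $k'^j$ to its left. At the end $y\to-2$. At leading power, exchange is then proportional to $1-y=3$ and interference to $(3-y)/2=\frac52$.

*Lagrangian.* The annihilation amplitude of a source is proportional to $1+(G_1+2dG_2)/m_S$, with $d=-2\,\mathbf S\cdot\boldsymbol\sigma_l$ and $G_{1,2}$ the constants of [20]. The physical decay constants satisfy $f_{P,V}\sqrt{M_{P,V}}\propto1+a_{P,V}/m$, where [20]

$$a_P=G_1+6G_2-\bar\Lambda/2,\qquad a_V=G_1-2G_2+\bar\Lambda/6 .$$

The baryon has $d=4$ and $m_S=2m$. If $w$ is normalized to the physical $f_P^2M_P$, the relative correction is

$$\frac{G_1+8G_2-2a_P}{m}=\frac{\frac23\bar\Lambda-\bar a}{m},\qquad \bar a=\frac{3a_P+a_V}4 .$$

*Dimension seven.* In (2) we have $p_\pm^2\to m^2(1\pm2\bar\Lambda/m)$. The chiral components of the heavy field are $(1\mp\boldsymbol\sigma_Q\cdot\mathbf p/2m)\psi/\sqrt2$, with the upper sign in $O_1$ and the lower in $O_2$. Equation (14) gives $\mathbf p\to-\frac34\mathbf k+\frac14\mathbf k'$, so

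$$\delta A=\mp\frac{\bar\Lambda}m\left(\tfrac14Ay-\tfrac1{12}\,\sigma_q^jA\,\sigma_Q^j\right).$$

Using $y^2=3-2y$ and $\sigma_q^j\,y\,\sigma_Q^j=3+2y$, we obtain in units of $\bar\Lambda/m$

$$\delta A=\tfrac12-\tfrac56y=\tfrac{13}6\quad(O_1),\qquad \delta A=\tfrac14(y-1)=-\tfrac34\quad(O_2).$$

In the same units, the relative corrections are $(6+\frac{13}6)/3$ for exchange and $(-6+\frac{13}6+\frac34)/\frac52$ for interference.

*Size.* Equations (15)–(17) give $\delta A=-(6\bar\Lambda/m)\left(\frac34A-\frac1{36}\sigma_q^jA\sigma_q^j\right)$. Thus $1\to1-4\bar\Lambda/m$ and $y\to y\,(1-14\bar\Lambda/3m)$.

The two spectator terms are multiplied by $1+\delta_{\rm ex}$ and $1+\delta_{\rm int}$, which are collected in Table 1.

| Source | $m\,\delta_{\rm ex}$ | $m\,\delta_{\rm int}$ |
|---|---|---|
| Lagrangian | $\frac23\bar\Lambda-\bar a$ | $\frac23\bar\Lambda-\bar a$ |
| Dimension seven | $\frac{49}{18}\bar\Lambda$ | $-\frac{37}{30}\bar\Lambda$ |
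| Diquark size | $-\frac{40}{9}\bar\Lambda$ | $-\frac{64}{15}\bar\Lambda$ |
| Sum | $-\bar a-\frac{19}{18}\bar\Lambda$ | $-\bar a-\frac{29}{6}\bar\Lambda$ |

*Table 1. First power corrections in vacuum insertion, relative to (11) normalized to the physical decay constant.*

## 5 Numerical results and discussion

### 5.1 Leading power

By (11), a formula for a meson width difference becomes the baryon formula under the substitution

$$B\to-K(B-3\epsilon),\qquad \epsilon\to K\left(\tfrac23B+\tfrac52\epsilon\right),\qquad K=\frac1{18}\begin{pmatrix}-2&20\\5&-2\end{pmatrix}.\tag{18}$$

Section 3.2 shows that this is valid at next-to-leading order (NLO). The NLO dimension-six terms for mesons, without eye contractions, are [18,19]

$$\begin{aligned}\tau(B^+)/\tau(B_d)-1&=0.059B_1+0.005B_2-0.674\epsilon_1+0.160\epsilon_2,\\ \tau(D^+)/\tau(D^0)-1&=2.46B_1+0.16B_2-16.9\epsilon_1+3.31\epsilon_2,\end{aligned}\tag{19}$$

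with the bag parameters at 4.5 and 1.5 GeV, respectively. Define

$$\Delta_{bb}=\Gamma(\Xi_{bb}^0)-\Gamma(\Xi_{bb}^-),\qquad \Delta_{cc}=\Gamma(\Xi_{cc}^+)-\Gamma(\Xi_{cc}^{++}).$$

Applying (18) to (19) gives

$$\begin{aligned}\tau(B^+)\,\Delta_{bb}&=-0.085B_1+0.576B_2-0.283\epsilon_1+1.72\epsilon_2,\\ \tau(D^+)\,\Delta_{cc}&=-2.1B_1+15.5B_2-6.3\epsilon_1+39.7\epsilon_2 .\end{aligned}\tag{20}$$

The meson splittings are most sensitive to $\epsilon_1$, on which sum rules and the lattice currently differ [21]. The baryon splittings are governed by $B_2$ and $\epsilon_2$ instead.

We take $B_i=1.00\pm0.02$ and $\epsilon_i=0.00\pm0.03$ at 1.5 GeV, in line with the sum rules [9]. With $\alpha_s(1.5\text{ GeV})/\alpha_s(4.5\text{ GeV})=1.59$ and $\beta_0=25/3$, the central values evolve to $B_i=1.003$ and $\epsilon_i=-0.034$. The first line of (19) then gives 0.082, close to the measured value of about 0.076.

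With $\tau(B^+)=1.638$ ps and $\tau(D^+)=1.04$ ps, the leading-power results are

$$\Delta_{bb}=0.27\pm0.03\ {\rm ps}^{-1},\qquad \Delta_{cc}=12.9\pm1.2\ {\rm ps}^{-1}.\tag{21}$$

The errors are those of the bag parameters only.

As a check independent of (19), the tree-level expressions (2) give $\Delta_{bb}=0.24\ {\rm ps}^{-1}$. Here we used $m=4.8$ GeV, $|V_{cb}|=0.042$, $z=0.08$, $(c_1,c_2)=(1.11,-0.26)$ and $F^2=0.208\text{ GeV}^3$. At tree level, interference supplies about one fifth of each splitting.

### 5.2 Power corrections

We estimate $\bar a$ from the lattice values $f_B=190$ MeV, $f_D=212$ MeV, $f_{B^*}/f_B=0.958$ and $f_{D^*}/f_D=1.078$ [22]. The bottom-to-charm ratios of $f\sqrt M$ are 1.51 for pseudoscalars and 1.30 for vectors. Removing the perturbative matching factors, 1.17 and 1.21, leaves 1.29 and 1.07.

With $m_b=4.8$ GeV and $m_c=1.5$ GeV, a linear dependence on $1/m$ gives $\bar a=-0.36$ GeV, and an exponential one gives $-0.45$ GeV. Using spin-averaged meson masses in the exponential gives $-0.64$ GeV. We adopt $\bar a=-0.5\pm0.2$ GeV and $\bar\Lambda=0.5\pm0.1$ GeV, so that

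$$m\,\delta_{\rm ex}=0.0\pm0.2\ {\rm GeV},\qquad m\,\delta_{\rm int}=-1.9\pm0.5\ {\rm GeV}.\tag{22}$$

In $W$ exchange the size term cancels the other two contributions. Keeping only the dimension-seven operators would miss this cancellation.

For bottom the net correction is $(-8\pm6)\%$, and

$$\Gamma(\Xi_{bb}^0)-\Gamma(\Xi_{bb}^-)=0.25\pm0.03\pm0.02\pm0.06\ {\rm ps}^{-1}.\tag{23}$$

The first error comes from the bag parameters and the second from $\bar a$ and $\bar\Lambda$. The third is an estimate of the omitted terms, based on $\alpha_s^2\approx0.15$ and the square of the largest entry of Table 1, about 0.2. It also covers a 40% change of $\alpha_s\langle r\rangle$ from its Coulomb value.

The result agrees with the central bag-model lifetimes, 0.75 and 0.92 ps [7]. It disfavours the nearly degenerate doublet of several earlier analyses tabulated there.

For charm, (21) and the measured $\Xi_{cc}^{++}$ lifetime give, at leading power,

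$$\tau(\Xi_{cc}^+)\approx60\ {\rm fs}.\tag{24}$$

The dominant exchange term receives almost no net first-order correction. The interference term receives one of order $-100\%$, and dropping that term altogether raises (24) to about 70 fs. Reducing $\alpha_s\langle r\rangle$ by 40% lowers the first-order result to about 50 fs. These values are compatible with about 60 fs in [5] and $47^{+9}_{-8}$ fs in [7].

The individual entries of Table 1 are of order one for charm, so (24) is only indicative. We do not claim a smaller numerical error than the models quote for charm. We also give no number for $\Omega_{cc}^+$. Its spectator term is mostly interference, where (22) shows that the expansion fails at the charm mass.

## 6 Conclusion

In the heavy-quark limit, the non-singlet light-spectator matrix elements of doubly heavy baryons contain no hadronic parameters beyond those of mesons. Equations (10) and (11) give them through order $\alpha_s$. They replace both the model wave function and the valence colour relation. For identical heavy quarks, Eqs. (13)–(17) extend the reduction through order $1/m$.

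The main numerical outcome is the $\Xi_{bb}$ splitting (23), obtained without a quark model. For the doubly charmed baryons the same formulas identify which corrections are large. Further progress requires the two-loop matching at the scale $1/r$, the terms of order $r^2$, and meson matrix elements beyond vacuum insertion at order $1/m$.
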